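\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pt}[2]{\langle #1,#2\rangle}

\title{A Parametrization of All Consistent Digital\\ Line Segment Systems in $\Z^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the consistent digital line segment systems (CDSes) of Chun et al.~\cite{Chun} and Christ et al.~\cite{Christ}. Chowdhury and Gibson~\cite{CG} characterized the CDSes in $\Z^2$ by attaching a total order to every grid point and imposing a condition on every pair of points. We replace this test by a bijection. The segments of nonnegative slope correspond to a sequence of total orders of $\Z$, one for each point of a single antidiagonal, in which consecutive orders obey three rules on triples of integers. Every finite sequence obeying the rules can be continued, and we obtain an exact count. We also prove that every CDS in $\Z^2$ consists of the unique shortest paths for some weighting of the grid. Neither description survives in any dimension $d\ge3$. For each $d\ge 2$, the number of CDSes as seen in a cube of side $n$ is $2^{n^{2d-2+o(1)}}$.
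\end{abstract}

\section{Introduction}
Consider the grid graph on $\Z^2$, in which points at distance one are neighbors. We want to choose, for all points $p$ and $q$, a digital segment $R_p(q)$ that behaves like a Euclidean segment. The standard requirements are these.

\begin{description}
\item $(S1)$ \textit{Grid path:} $R_p(q)$ is a path of the grid from $p$ to $q$.
\item $(S2)$ \textit{Symmetry:} $R_q(p)$ is the same path as $R_p(q)$.
\item $(S3)$ \textit{Subsegment:} the part of $R_p(q)$ between two of its points $r,s$ is $R_r(s)$.
\item $(S4)$ \textit{Prolongation:} $R_p(q)$ is a proper part of some $R_p(r)$.
\item $(S5)$ \textit{Monotonicity:} if $p$ and $q$ agree in a coordinate, that coordinate is constant on $R_p(q)$.
\end{description}
A family with these properties is a \textit{consistent digital line segment system} (CDS). The same definition is used in $\Z^d$.

\medskip
\textbf{Previous Works.}
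Luby~\cite{Luby} began the axiomatic study of digital segments, and Chun et al.~\cite{Chun} rediscovered it. Christ et al.~\cite{Christ} built a CDS from any total order of $\Z$. They proved that in every CDS the segments from one point into one quadrant come from a total order, and their \textit{waterline example} shows that this order may depend on the point.

Chowdhury and Gibson~\cite{CG} determined when such orders fit together: an assignment of orders to all points gives a CDS exactly when no two points have a \textit{bad pair}. A companion paper~\cite{CG2} gives another characterization and a polynomial algorithm for completing partial systems on a finite grid; we rely on the account of it in~\cite{CK}. Chiu and Korman~\cite{CK} characterized the orders for which their extension of the construction of Christ et al.\ to $\Z^d$ yields a CDS. Distance bounds in $\Z^d$ are studied in~\cite{CKST}.

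The theorem of~\cite{CG} tests a given assignment. The orders in it are highly redundant, and every two of them constrain each other. It therefore does not list the CDSes or tell how many there are.

\medskip
\textbf{Our Contributions.}
Our main result, Theorem~\ref{thm:main}, parametrizes all CDSes in $\Z^2$. It uses orders only at the points of one antidiagonal and compares only consecutive orders. Each CDS arises exactly once, and its segments are given by a formula. There is no global obstruction, since every finite sequence of orders that obeys the rules extends to a CDS. For instance, the up-and-right segments of length $n$ from $m$ consecutive points of an antidiagonal can be chosen in exactly $n!\,2^{(n-1)(m-1)}$ ways (Corollary~\ref{cor:count}). We also show that bad pairs need only be excluded between grid neighbors (Theorem~\ref{thm:neighbors}).

Theorem~\ref{thm:metric} is a second characterization. Every CDS in $\Z^2$ is the system of unique shortest paths for some edge weights, which can be taken arbitrarily close to $1$.

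One would like such descriptions in every dimension. Theorem~\ref{thm:high} shows that they do not exist for $d\ge3$: some CDSes are not shortest path systems, and the segments at one point can carry more information than a bounded number of orders. That theorem determines the number of bits needed to describe a CDS in a cube, up to a constant factor for $d=2$ and up to a factor $\log n$ for $d\ge3$. We do not close this gap, and we give no classification for $d\geq 3$.

\medskip
\textbf{Motivation and Related Works.}
A CDS gives digital versions of convex and star-shaped sets, and a parametrization displays all the choices available when designing one. In general graphs, path systems satisfying (S1)--(S3) need not come from edge weights; see Bodwin~\cite{Bodwin} and Cizma and Linial~\cite{CL}, who also compare the two classes by counting~\cite{CL2}. Chen and Tan~\cite{CT} study weights for prescribed paths between terminals on one face of a plane graph. Our weights follow the idea, due in the continuous plane to Ambartzumian~\cite{Amb} and Alexander~\cite{Alex}, of measuring length by crossings with pseudolines. Chalopin et al.~\cite{CCN} use that idea to embed given surface metrics into $L_1$. Here no metric is given and digital lines may touch without crossing, so we must first find suitable cuts.

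\section{Preliminaries}
By (S3) and (S5), every coordinate is monotone along a segment. We write $p\le q$ for the coordinatewise order. The \textit{time} of $p=(p^x,p^y)$ is $\tau(p)=p^x+p^y$, and its \textit{position} is $p^x$. The point with time $t$ and position $x$ is denoted by $\pt tx$. The antidiagonal $d_t$ consists of the points of time $t$, and we put $z_x=\pt0x=(x,-x)$.

For $p\le q$, the segment $R_p(q)$ takes one step at each integer time in $[\tau(p),\tau(q))$, a step being labeled by the time at which it starts. The step is horizontal if it increases the position and vertical otherwise. The segment is determined by $p$ and its \textit{horizontal set}, the set of the $q^x-p^x$ times of horizontal steps.

An \textit{increasing system} consists of a monotone path $R_p(q)$ for each $p\le q$, such that the paths are closed under taking subpaths and each can be prolonged upward at $q$ and downward at $p$. We also consider increasing systems on a \textit{strip} $a\le\tau\le b$, where prolongation across $d_a$ or $d_b$ is not required. The two slope classes of a CDS share only the axis-parallel segments, which are forced. Hence a CDS is an arbitrary pair of increasing systems, one of them mirrored in the $y$-axis~\cite{Christ}.

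The next lemma is due to Luby~\cite{Luby} and Christ et al.~\cite{Christ}. We include the short proof because we need it on strips.

\begin{lemma}\label{lem:nest}
In an increasing system, the segments from a point to the points of a later antidiagonal have nested horizontal sets. So do the segments from the points of an antidiagonal to a common later point.
\end{lemma}
\begin{proof}
Number the points of $d_t$ that can be reached from $p$ by $0,\dots,m$ from left to right, and suppose that their horizontal sets satisfy $H_0\subset\dots\subset H_m$. Point $k$ of $d_{t+1}$ is entered vertically from point $k$ or horizontally from point $k-1$. If $k$ were entered horizontally and $k+1$ vertically, the segment to point $k$ of $d_t$ could not be prolonged. So for some $0\le c\le m$ the new sets are $H_0,\dots,H_c,H_c\cup\{t\},\dots,H_m\cup\{t\}$, which are nested. The first claim follows by induction, and the second by a half-turn of the plane.
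\end{proof}

The nested sets have all possible sizes, so they are the initial parts of a total order. Conversely, suppose that each point $p$ has a total order on $[\tau(p),\infty)$. These orders \textit{generate} the paths $R_p(q)$ whose horizontal sets consist of the first $q^x-p^x$ elements of $[\tau(p),\tau(q))$ in the order of $p$. Two points $p,p'$ have a \textit{bad pair} if for some $q\ge p,p'$ the horizontal sets of $R_p(q)$ and $R_{p'}(q)$, restricted to the times common to both paths, are not nested. This is the form of the definition given by \cite[Lemma~3.2]{CG}. The main theorem of~\cite{CG} says that the generated paths form an increasing system if and only if no two points have a bad pair. We will not use that theorem.

\section{A Parametrization of CDSes in $\Z^2$}\label{sec:param}
Given an increasing system, we attach a relation $\prec_x$ on $\Z$ to each point $z_x$ of $d_0$. For integers $s<t$, we put
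\begin{equation}\label{eq:order}
t\prec_x s\quad\text{if some segment through $z_x$ is vertical at time $s$ and horizontal at time $t$,}
\end{equation}
and $s\prec_x t$ otherwise. We will prove that these relations are total orders and that they determine the system.

Let $\prec$ and $\prec'$ be total orders on a set of integers. We say that $s$ \textit{overtakes} $t$ if $t\prec s$ and $s\prec' t$. The \textit{sign} of an integer is either negative or nonnegative. The pair $(\prec,\prec')$ is \textit{admissible} if the following rules hold.
\begin{description}
\item $(A1)$ No integer is overtaken by two negative integers.
\item $(A2)$ No integer overtakes two nonnegative integers.
\item $(A3)$ If $s$ overtakes $t$ and they have the same sign, then every integer between them in $\prec$ has that sign too.
\end{description}
A sequence $(\prec_x)_{x\in\Z}$ is \textit{admissible} if every pair $(\prec_x,\prec_{x+1})$ is.

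We first work on a strip $a\le\tau\le b$ with $a\le0\le b$ and $n=b-a\ge1$. Let $T=[a,b)\cap\Z$. Call $(i,j)\in\Z^2$ an \textit{index} if $0\le j-i\le n$. A \textit{table} assigns to each index a set $H(i,j)\subseteq T$ of size $j-i$ such that
\[
H(i,j)\subset H(i,j+1)\qquad\text{and}\qquad H(i,j)\subset H(i-1,j)
\]
whenever both sides are defined. The \textit{line} $(i,j)$ of the table is the path from $\pt ai$ to $\pt bj$ with horizontal set $H(i,j)$. Its position at time $t$ is $\ell_{i,j}(t)=i+|H(i,j)\cap[a,t)|$.

\begin{lemma}\label{lem:lines}
Let $(i,j)$ and $(i',j')$ be indices of a table with $i\le i'$.
\begin{enumerate}
\item[(a)] If $j\ge j'$, then $\ell_{i,j}-\ell_{i',j'}$ is nondecreasing in time.
\item[(b)] If $j\le j'$, then $\ell_{i,j}\le\ell_{i',j'}$ at all times.
\item[(c)] The times at which the two lines meet form an interval, possibly empty.
\end{enumerate}
Moreover, raising $i$ or $j$ by one raises $\ell_{i,j}(t)$ by $0$ or $1$.
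\end{lemma}
\begin{proof}
In case (a) we have $H(i,j)\supseteq H(i',j')$, which gives (a) and (c). In particular, $\ell_{i,j+1}-\ell_{i,j}$ rises monotonically from $0$ to $1$, and $\ell_{i+1,j}-\ell_{i,j}$ falls monotonically from $1$ to $0$. This is the last claim.

Now let $j\le j'$. If $j'-i>n$, then $\ell_{i,j}(t)\le i+t-a<j'-(b-t)\le\ell_{i',j'}(t)$, and the lines are disjoint. Otherwise $(i,j')$ is an index. By (a), $\ell_{i,j'}-\ell_{i,j}$ is nondecreasing and starts at $0$, while $\ell_{i',j'}-\ell_{i,j'}$ is nonincreasing and ends at $0$. Both are nonnegative, which gives (b). The two lines meet when both differences vanish, and these times form an intersection of two intervals.
\end{proof}

The next lemma shows that a table needs no further consistency condition.

\begin{lemma}\label{lem:table}
Recording the horizontal sets of the segments from $d_a$ to $d_b$ is a bijection from the increasing systems on the strip to the tables.
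\end{lemma}
\begin{proof}
These sets form a table by Lemma~\ref{lem:nest}. They determine the system, because every segment prolongs to one from $d_a$ to $d_b$.

Now take any table and any two points $p=\pt sy\le q=\pt tx$ of the strip. We claim that some line contains both. Let $x-(t-a)\le i\le x$. As $j$ runs from $i$ to $i+n$, the value $\ell_{i,j}(t)$ rises from $i$ to $i+t-a$ without skipping an integer. So some line from $\pt ai$ passes through $q$. By Lemma~\ref{lem:lines}(c), all such lines have the same position $g(i)$ at time $s$.

Suppose that $i<x$ and line $(i,j)$ passes through $q$. Then $j>i$ and $\ell_{i+1,j}(t)\ge x$, so some line $(i+1,j')$ with $j'\le j$ passes through $q$. Therefore $g(i+1)\le\ell_{i+1,j}(s)\le g(i)+1$. The first value of $g$ is $x-(t-s)\le y$ and the last is $x\ge y$. Hence $g$ takes the value $y$, proving the claim.

Define $R_p(q)$ as the part between $p$ and $q$ of any line containing both. By Lemma~\ref{lem:lines}(c), the choice of line does not matter. These paths are closed under subpaths and can be prolonged along their lines, so they form an increasing system with the given table.
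\end{proof}

We will read a table from $d_0$. Let $N$ and $F$ be the sets of negative and nonnegative elements of $T$. A total order $\prec$ on $T$ is determined by three pieces of data:
\begin{itemize}
\item the sets $N_\alpha$ of its first $\alpha$ negative elements;
\item the sets $F_\beta$ of its first $\beta$ nonnegative elements;
\item its \textit{pattern} $\nu$, where $\nu(k)$ is the number of negative elements among the first $k$.
\end{itemize}
Any function on $\{0,\dots,n\}$ that goes from $0$ to $|N|$ with increments $0$ and $1$ can be a pattern. Let $u_\alpha$ and $v_\beta$ be the $\alpha$-th negative and the $\beta$-th nonnegative element. Exactly one of them is among the first $\alpha+\beta-1$ elements, so
\begin{equation}\label{eq:pattern}
v_\beta\prec u_\alpha\iff\nu(\alpha+\beta-1)<\alpha .
\end{equation}
We use primes for the data of $\prec'$, and write $N^x_\alpha,F^x_\beta,\nu_x$ for those of $\prec_x$.

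\begin{lemma}\label{lem:rules}
A pair $(\prec,\prec')$ of total orders on $T$ is admissible if and only if the following hold wherever they are defined.
\begin{description}
\item $(B1)$ $N_\alpha\subset N'_{\alpha+1}$, and $F'_\beta\subset F_{\beta+1}$.
\item $(B2)$ $\nu'(k+1)\le\nu(k)+1$, and $\nu'(k-1)\le\nu(k)$.
\item $(B3)$ If a negative element has exactly $\beta$ nonnegative predecessors in $\prec$, then $F_\beta=F'_\beta$. If a nonnegative element has exactly $\alpha$ negative predecessors in $\prec$, then $N_\alpha=N'_\alpha$.
\end{description}
\end{lemma}
\begin{proof}
We have $F_\beta=F'_\beta$ exactly when no element of $F_\beta$ is overtaken by an element of $F\setminus F_\beta$, and likewise for $N_\alpha$. Thus (B3) is (A3). We assume it from now on.

If every negative element is overtaken by at most one negative element, then its rank in $N$ grows by at most one, so $N_\alpha\subset N'_{\alpha+1}$ for all $\alpha$. Conversely, if two negative elements overtake $u_\alpha$ and $N_\alpha\subset N'_{\alpha+1}$, then both lie in $N'_{\alpha+1}\setminus N_\alpha$, which has only one element. So the first half of (B1) is (A1) restricted to $N$. Exchanging the two orders shows that the second half is (A2) restricted to $F$.

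It remains to treat negative elements overtaking nonnegative ones. Cut $\prec$ into maximal blocks of consecutive elements of equal sign. By (B3), the elements of a block occupy the same set of ranks within their sign in both orders. So $u'_\alpha$ lies in the block of $u_\alpha$, and $v'_\beta$ in the block of $v_\beta$. Hence $v'_\beta\prec u'_\alpha$ if and only if $v_\beta\prec u_\alpha$.

It follows that $v'_\beta$ is overtaken by two negative elements if and only if $v_\beta\prec u_\alpha$ and $u'_{\alpha+1}\prec'v'_\beta$ for some $\alpha$. By \eqref{eq:pattern}, with $k=\alpha+\beta-1$, this reads $\nu(k)<\alpha<\nu'(k+1)$. Such $\alpha,\beta$ exist exactly when the first half of (B2) fails: if it fails at $k$, take $\alpha=\nu(k)+1$ and $\beta=k-\nu(k)$, which are in range.

Similarly, $u'_\alpha$ overtakes two nonnegative elements if and only if $v_\beta\prec u_\alpha$ and $u'_\alpha\prec'v'_{\beta-1}$ for some $\beta\geq2$. This reads $\nu(k)<\alpha\le\nu'(k-1)$. With the same choice of $\alpha,\beta$, it happens exactly when the second half of (B2) fails.
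\end{proof}

The patterns will record where the lines cross $d_0$. Call an integer function $X$ on the indices \textit{regular} if $X(i,i)=i$, $X(i,i+n)=i+|N|$, and raising $i$ or $j$ by one raises $X$ by $0$ or $1$. For a regular function, monotonicity gives
\begin{equation}\label{eq:range}
0\le X(i,j)-i\le|N|\qquad\text{and}\qquad 0\le j-X(i,j)\le|F| .
\end{equation}

\begin{lemma}\label{lem:regular}
The rule
\begin{equation}\label{eq:X}
X(i,j)\le x\iff\nu_x(j-i)\le x-i
\end{equation}
is a bijection between regular functions and sequences of patterns $(\nu_x)_{x\in\Z}$ whose consecutive members satisfy (B2).
\end{lemma}
\begin{proof}
If $X$ is regular, then $X(i,i+k)$ is nondecreasing in $i$ and satisfies \eqref{eq:range}. So \eqref{eq:X} defines $\nu_x(k)$ uniquely. In the other direction, (B2) implies $\nu_{x+1}(k)\le\nu_x(k)+1$. The right side of \eqref{eq:X} is then false for small $x$ and true from some $x$ on, so it defines $X$ uniquely.

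Under \eqref{eq:X}, the following conditions correspond, each being required for all values of its variables:
\[
\begin{array}{lcl}
X(i,j-1)\le X(i,j)&\iff&\nu_x(k-1)\le\nu_x(k),\\
X(i-1,j)\le X(i,j)&\iff&\nu_x(k+1)\le\nu_x(k)+1,\\
X(i,j+1)\le X(i,j)+1&\iff&\nu_{x+1}(k+1)\le\nu_x(k)+1,\\
X(i+1,j)\le X(i,j)+1&\iff&\nu_{x+1}(k-1)\le\nu_x(k).
\end{array}
\]
The boundary values of $X$ correspond to $\nu_x(0)=0$ and $\nu_x(n)=|N|$.
\end{proof}

\begin{lemma}\label{lem:strip}
Definition \eqref{eq:order} is a bijection from the increasing systems on the strip to the admissible sequences of total orders on $T$. The inverse is given by \eqref{eq:X} and
\begin{equation}\label{eq:H}
H(i,j)=N^x_{x-i}\cup F^x_{j-x},\qquad\text{where }x=X(i,j).
\end{equation}
\end{lemma}
\begin{proof}
Take any sequence of orders satisfying (B2). By Lemma~\ref{lem:regular} and \eqref{eq:range}, formula \eqref{eq:H} defines sets of size $j-i$. We claim that they form a table if and only if (B1) and (B3) hold for all consecutive orders. A required inclusion is automatic when $X$ has the same value at its two indices. We examine the other inclusions, writing $k=j-i$.

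Suppose that $X(i,j)=x$ and $X(i,j+1)=x+1$. Put $\alpha=x-i$ and $\beta=k-\alpha$. By \eqref{eq:X} and regularity, this case occurs exactly when $\nu_x(k)\le\alpha<\nu_x(k+1)$. That is, element number $k+1$ of $\prec_x$ is negative and has $\alpha$ negative and $\beta$ nonnegative predecessors. The required inclusion is
\[
N^x_\alpha\cup F^x_\beta\subset N^{x+1}_{\alpha+1}\cup F^{x+1}_\beta .
\]
Each negative element of each $\prec_x$ arises in this way. So these inclusions together are the first halves of (B1) and (B3).

Suppose that $X(i,j)=x+1$ and $X(i-1,j)=x$. Put $\alpha=x+1-i$ and $\beta=k-\alpha$. This case occurs exactly when $\nu_x(k+1)\le\alpha\le\nu_x(k)$. That is, element number $k+1$ of $\prec_x$ is nonnegative and has $\alpha$ negative and $\beta$ nonnegative predecessors. The required inclusion is
\[
N^{x+1}_\alpha\cup F^{x+1}_\beta\subset N^x_\alpha\cup F^x_{\beta+1}.
\]
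These inclusions are the second halves of (B1) and (B3), and the claim follows. By Lemmas~\ref{lem:table} and~\ref{lem:rules}, every admissible sequence therefore defines an increasing system.

Conversely, take an increasing system. The function $X(i,j)=\ell_{i,j}(0)$ is regular by Lemma~\ref{lem:lines}, so it gives patterns $\nu_x$ satisfying (B2). By Lemma~\ref{lem:nest}, the segments from $d_a$ to $z_x$ give a chain $(N^x_\alpha)$, and those from $z_x$ to $d_b$ give a chain $(F^x_\beta)$. These data define total orders $\prec_x$ for which \eqref{eq:H} holds. By the claim, the sequence is admissible.

It remains to show that an admissible sequence is recovered from its system by \eqref{eq:order}. Every segment through $z_x$ is part of a line with $X=x$. By \eqref{eq:H}, the horizontal sets of these lines meet $N$ in the sets $N^x_\alpha$ and $F$ in the sets $F^x_\beta$. All of these sets occur, since every segment from $d_a$ to $z_x$ or from $z_x$ to $d_b$ is part of a line. This proves \eqref{eq:order} when $s$ and $t$ have the same sign.

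Let $s=u_\alpha$ and $t=v_\beta$ in $\prec_x$. A line through $z_x$ that is vertical at $s$ and horizontal at $t$ is an index $(i,j)$ with
\[
X(i,j)=x,\qquad i\ge x-\alpha+1,\qquad j\ge x+\beta .
\]
If one exists, then $X(x-\alpha+1,x+\beta)\le x$. If this inequality holds, then raising the first argument produces such an index, because $X(x,x+\beta)\ge x$ and $X$ skips no value. By \eqref{eq:X} and \eqref{eq:pattern}, the inequality is equivalent to $t\prec_x s$.
\end{proof}

We can now pass to the whole plane.

\begin{theorem}\label{thm:main}
Definition \eqref{eq:order} is a bijection from the increasing systems on $\Z^2$ to the admissible sequences $(\prec_x)_{x\in\Z}$ of total orders on $\Z$. Thus the CDSes in $\Z^2$ are in bijection with the pairs of admissible sequences.

The segment from $\pt ai$ to $\pt bj$, where $a\le0\le b$, is found as follows. Restrict all orders to $[a,b)$. Let $x$ be the least integer such that at most $x-i$ of the first $j-i$ elements of $\prec_x$ are negative. The segment passes through $z_x$ and is horizontal at the first $x-i$ negative and the first $j-x$ nonnegative elements of $\prec_x$. Every other segment is part of one of these.
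\end{theorem}
\begin{proof}
Restricting a system to a strip that contains $d_0$ restricts the relations \eqref{eq:order} to $T$. Being a total order and being admissible are conditions on at most three integers at a time. So Lemma~\ref{lem:strip} shows that each system gives an admissible sequence and is determined by it.

Conversely, an admissible sequence on $\Z$ gives a system on every such strip. By the uniqueness in Lemma~\ref{lem:strip}, these systems agree on smaller strips. Their union is an increasing system on $\Z^2$ with the given sequence. The formula restates \eqref{eq:X} and \eqref{eq:H}.
\end{proof}

A pair of equal orders is admissible, so a finite admissible sequence can be continued by repeating its first and last members. An admissible sequence on $T$ extends to $\Z$ by appending the other integers to every order, in their natural order. Hence every increasing system on a strip extends to the plane.

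\begin{corollary}\label{cor:count}
Fix $m\ge1$ consecutive points of an antidiagonal and $n\ge1$. The up-and-right segments of length $n$ from these points can be chosen in exactly $n!\,2^{(n-1)(m-1)}$ ways as part of a CDS.
\end{corollary}
\begin{proof}
After a translation, use the strip $0\le\tau\le n$. Here $N$ is empty, the segments from $z_x$ amount to the order $\prec_x$, and admissibility says only that $F^{x+1}_\beta\subset F^x_{\beta+1}$. There are $n!$ choices for the first order. Given $\prec_x$, choose the elements of $\prec_{x+1}$ in turn. For $\beta<n$, element number $\beta$ may be either of the two unused elements of $F^x_{\beta+1}$, and the last element is forced. So each further order has $2^{n-1}$ choices. All choices extend to a CDS by the preceding paragraph.
\end{proof}

\section{CDSes as Shortest Paths}
Fix a CDS in $\Z^2$. A path \textit{crosses} a set $S\subseteq\Z^2$ each time it uses an edge with exactly one end in $S$. We call $S$ a \textit{half-plane} if every segment, of either slope, crosses it at most once. The points strictly on one side of a digital line need not form a half-plane, since another line may touch the first and turn back. We avoid this by choosing an extremal line.

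\begin{lemma}\label{lem:sep}
If $z$ is not on $R_p(q)$, then some half-plane contains $z$ and is disjoint from $R_p(q)$.
\end{lemma}
\begin{proof}
If $z$ is outside the bounding box of $p$ and $q$, an axis-parallel half-plane will do. Otherwise, after reflections, we may assume that $p\le q$ and that $z=\pt{t_0}{x_0}$ has smaller position than the point of $R_p(q)$ at time $t_0$.

Take a strip containing $p$, $q$ and $d_0$, and a line $(i_0,j_0)$ of its table containing $R_p(q)$. Among the indices $(i,j)\le(i_0,j_0)$ with $\ell_{i,j}(t_0)>x_0$, choose a minimal one. It exists because this set of indices is finite and nonempty. Put
\[
S=\{\pt tx:\ a\le t\le b,\ x<\ell_{i,j}(t)\}.
\]
Then $z\in S$, and $S$ misses $R_p(q)$ by Lemma~\ref{lem:lines}(b).

We check that every line $(i',j')$ crosses $S$ at most once. If $i'\ge i$ and $j'\ge j$, it avoids $S$. If exactly one of $i'<i$ and $j'<j$ holds, then $\ell_{i',j'}-\ell_{i,j}$ is monotone, so there is at most one crossing.

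If $i'<i$ and $j'<j$, we claim that the line lies in $S$. This is clear when line $(i,j)$ is vertical or horizontal. Otherwise $(i-1,j)$ and $(i,j-1)$ are indices, and by minimality both lines are in $S$ at time $t_0$. By Lemma~\ref{lem:lines}(a), line $(i-1,j)$ is in $S$ at all times $t\le t_0$, and line $(i,j-1)$ is in $S$ at all times $t\ge t_0$. By Lemma~\ref{lem:lines}(b), $\ell_{i',j'}$ is at most each of them. This proves the claim.

Within the strip, $S$ is closed under steps to the left and steps upward. So a segment of negative slope contained in the strip also crosses $S$ at most once.

Finally, construct such a set for each large strip $-m\le\tau\le m$. Pass to a subsequence along which the membership of every grid point is eventually constant. Each segment is finite and lies in all large strips, so the limit set is the required half-plane.
\end{proof}

\begin{theorem}\label{thm:metric}
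A family of paths in $\Z^2$ is a CDS if and only if it satisfies (S4) and (S5) and is the family of unique shortest paths for some positive edge weights. For any CDS and any $\varepsilon>0$, the weights can be chosen in $[1,1+\varepsilon]$ and so that the resulting metric embeds isometrically in $\ell_1$.
\end{theorem}
\begin{proof}
Unique shortest paths satisfy (S1)--(S3). For the converse, list the countably many triples $(p,q,z)$ with $z\notin R_p(q)$, and let $S_1,S_2,\dots$ be half-planes for them from Lemma~\ref{lem:sep}. Give the edge $uv$ the weight
\[
w(uv)=1+\varepsilon\sum_{r\ge1}2^{-r}\,|\mathbf 1_{S_r}(u)-\mathbf 1_{S_r}(v)| .
\]
Every path from $p$ to $q$ has weight at least
\[
\|p-q\|_1+\varepsilon\sum_{r\ge1}2^{-r}\,|\mathbf 1_{S_r}(p)-\mathbf 1_{S_r}(q)| ,
\]
and this expression is an $\ell_1$ metric. The segment $R_p(q)$ attains the bound, since it is monotone and crosses each $S_r$ at most once. A monotone path has no chords, so any other path from $p$ to $q$ visits a point $z\notin R_p(q)$. That path crosses the half-plane of $(p,q,z)$ at least twice and is strictly heavier.
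\end{proof}

\section{Higher Dimensions}
We now ask whether the two planar descriptions extend. Fix $d\ge2$, and let $c_d(n)$ be the number of different restrictions of CDSes in $\Z^d$ to the cube $\{0,\dots,n\}^d$. Implied constants may depend on $d$.

We first construct many CDSes, by giving each pair of columns its own waterline. Write points as $(u,a)$ with $u\in\Z^{d-1}$ and height $a\in\Z$, and let $\sigma(u)$ be the sum of the coordinates of $u$. For $u\le v$, let $W(u,v)$ be the monotone path that raises the first coordinate, then the second, and so on. These paths are closed under subpaths, and they can be prolonged by repeating the first or the last step.

Fix an integer $n$. For all $u\le v$ with $u\ne v$, choose an integer $k(u,v)$ such that
\begin{equation}\label{eq:k}
\Bigl|\,k(u,v)-n+\frac{\sigma(u)+\sigma(v)}2\,\Bigr|\le\frac12 .
\end{equation}
There are two choices when $\sigma(u)+\sigma(v)$ is odd, and one otherwise. For $(u,a)\le(v,b)$ with $u\neq v$, let $h$ be the point of $[a,b]$ nearest to $k(u,v)$. The path from $(u,a)$ to $(v,b)$ rises to height $h$, follows $W(u,v)$ at that height, and then rises to height $b$. For $u=v$ the path is vertical.

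\begin{lemma}\label{lem:many}
For every choice of the integers $k(u,v)$, these paths belong to a CDS in $\Z^d$.
\end{lemma}
\begin{proof}
Of two consecutive multiples of $\frac12$, one is an integer. So by \eqref{eq:k}, raising $\sigma(u)+\sigma(v)$ by one lowers $k(u,v)$ by $0$ or $1$. In particular,
\[
k(r,v)\le k(u,v)\le k(u,r)\qquad\text{for every inner point $r$ of $W(u,v)$.}
\]

We check subpaths. Those within one column or at one height are clearly paths of the family. For a subpath that contains the whole part at height $h$, the nearest height to $k(u,v)$ is still $h$. A subpath from $(u,a')$ with $a'<h$ to $(r,h)$ belongs to the family because $k(u,r)\ge k(u,v)\ge h$. The case from $(r,h)$ to $(v,b')$ with $b'>h$ is symmetric.

Next, every nontrivial path can be prolonged at each end in a coordinate direction that it already uses. This is clear if $u=v$ or $a=b$, so assume neither. If $k(u,v)\le b$, prolong the upper end vertically. If $k(u,v)>b$, repeat the last step of $W(u,v)$ to reach $v'$. Then $k(u,v')\ge b$, so the path to $(v',b)$ extends the given one. At the lower end, go down if $k(u,v)\ge a$. Otherwise repeat the first step of $W(u,v)$ backward to reach $u'$, where $k(u',v)\le a$.

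For arbitrary $p,q$, let $p\wedge q$ be their coordinatewise minimum, and let $R_p(q)$ be the union of the paths from $p\wedge q$ to $p$ and to $q$. These two legs use disjoint sets of coordinates, so (S1), (S2) and (S5) hold. Points $r,s$ on different legs satisfy $r\wedge s=p\wedge q$, which gives (S3). If $q\ne p\wedge q$, prolonging the leg to $q$ in a direction it already uses leaves the minimum unchanged. If $q\le p$, prolong downward at $q$. This gives (S4).
\end{proof}

\begin{lemma}\label{lem:few}
For $d\ge3$ we have $\log c_d(n)=O(n^{2d-2}\log n)$.
\end{lemma}
\begin{proof}
We may assume that $n$ is a power of two. Every segment in the cube prolongs to one with both ends on the boundary, so it suffices to describe those segments. We describe the boundary-to-boundary segments of all closed dyadic subcubes, in increasing order of side length $s$. A unit cube takes $O(1)$ bits.

In a subcube of side $s\ge2$, cut such a segment where it first meets each of the $d$ middle hyperplanes. By monotonicity, each piece is a boundary-to-boundary segment of a subcube of side $s/2$. The segment is therefore described by at most $d$ cut points, or $O(\log s)$ bits. There are $(n/s)^d$ subcubes, each with $O(s^{2d-2})$ pairs of boundary points. The total is
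\[
O\Bigl(n^d\sum_{s=1,2,4,\dots,n}s^{d-2}\log(2s)\Bigr)=O(n^{2d-2}\log n).\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:high}
We have $\log c_2(n)=\Theta(n^2)$. For every $d\ge3$ the following hold.
\begin{enumerate}
\item[(a)] $\log c_d(n)$ is $\Omega(n^{2d-2})$ and $O(n^{2d-2}\log n)$.
\item[(b)] The segments from the origin to the points of the cube can be chosen in $2^{\Omega(n^{d-1})}$ ways as part of a CDS.
\item[(c)] Some CDS in $\Z^d$ is not the family of unique shortest paths for any edge weights.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $d\ge2$. Call $(u,v)$ \textit{free} if $u\le v$, both points lie in $\{0,\dots,\lfloor n/d\rfloor\}^{d-1}$, and $\sigma(u)+\sigma(v)$ is odd. For a free pair, both choices of $k(u,v)$ lie in $[0,n]$, and they give different segments from $(u,0)$ to $(v,n)$. There are $\Omega(n^{2d-2})$ free pairs, and $\Omega(n^{d-1})$ of them have $u=0$. Lemma~\ref{lem:many} now gives all the lower bounds, and Lemma~\ref{lem:few} completes (a).

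For $d=2$, every segment of nonnegative slope in the square is part of a segment of length $2n$ starting at some $z_x$ with $|x|\le n$. Applying Corollary~\ref{cor:count} to both slopes gives $c_2(n)\le\bigl((2n)!\,2^{2n(2n-1)}\bigr)^2=2^{O(n^2)}$.

For (c), let $\varphi_{u,v}$ be the difference between the weights of the two possible segments of a free pair. It is a linear form in the $O(n^d)$ edge weights of the cube. Since $2d-2>d$, for large $n$ there is a nontrivial identity $\sum\lambda_{u,v}\varphi_{u,v}=0$. Whenever $\lambda_{u,v}\ne0$, choose $k(u,v)$ so that the chosen segment can be the unique shortest path only if $\lambda_{u,v}\varphi_{u,v}>0$. By the identity, no weights realize the resulting CDS.
\end{proof}

A total order on $O(n)$ integers carries $O(n\log n)$ bits. For $d\ge3$, part (b) thus shows that a bounded number of such orders cannot determine the segments from one point of the cube, as they do in~\cite{CG}. By part (a), a bounded number of such orders at each of $O(n^{d-1})$ points cannot determine the system in the cube, as they do in Theorem~\ref{thm:main}. For $d\ge4$, even a bounded number at every point of the cube is too few.

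\section{Earlier Results in the Context of Our Parametrization}
We begin with Christ et al.~\cite{Christ}. If all $\prec_x$ equal one order $\prec$, then \eqref{eq:X} gives $X(i,j)=i+\nu(j-i)$, and $H(i,j)$ consists of the first $j-i$ elements of $T$. So the increasing systems that they derive from a single order are exactly the constant sequences.

In their waterline example, a segment of nonnegative slope makes all its horizontal steps in the row of its bounding box nearest to the $x$-axis. Definition \eqref{eq:order} gives
\[
\begin{array}{ll}
x\prec_x x+1\prec_x x+2\prec_x\cdots\prec_x x-1\prec_x x-2\prec_x\cdots&\quad\text{for }x\ge0,\\[2pt]
x-1\prec_x x-2\prec_x\cdots\prec_x x\prec_x x+1\prec_x x+2\prec_x\cdots&\quad\text{for }x<0.
\end{array}
\]
From $x$ to $x+1$, the integer $x$ is overtaken by all larger integers if $x\ge0$, and it overtakes all smaller integers if $x<0$. At $x=-1$, in addition, every nonnegative integer overtakes every negative one. All of this is allowed by (A1)--(A3).

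We end with the criterion of Chowdhury and Gibson~\cite{CG}. It too can be made local, without any change in its language.

\begin{theorem}\label{thm:neighbors}
Assign to each $p\in\Z^2$ a total order on $[\tau(p),\infty)$. The following are equivalent:
\begin{enumerate}
\item[(a)] the generated paths form an increasing system;
\item[(b)] no two points have a bad pair;
\item[(c)] no two grid neighbors have a bad pair.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (a). The parts of $R_p(q)$ and $R_{p'}(q)$ at their common times are segments from one antidiagonal to $q$, so Lemma~\ref{lem:nest} gives (b). Clearly (b) implies (c).

Assume (c). An initial part of an order on an interval restricts to an initial part on any subinterval, and extends to one on any larger interval. So the generated paths are closed under removing the last step and can be prolonged upward. Let $p'$ be the second point of $R_p(q)$. The horizontal sets of $R_p(q)$ and $R_{p'}(q)$ at their common times are nested and have equal size. They are therefore equal, and the paths are also closed under removing the first step.

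It remains to prolong $R_r(q)$ downward. Put $o=r-(1,1)$, $p=r-(1,0)$ and $p'=r-(0,1)$. The path $R_o(q)$ contains one of $R_p(q)$ and $R_{p'}(q)$, and $o$ is a neighbor of both $p$ and $p'$. By (c), the horizontal sets of these two paths are nested, and that of $R_p(q)$ is the larger. Hence $R_p(q)$ starts horizontally or $R_{p'}(q)$ starts vertically. In either case that path passes through $r$ and prolongs $R_r(q)$.
\end{proof}

\end{document}
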